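\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf{1}}

\title[Cyclic projections and Ruzsa's conjecture]
{Cyclic projections and Ruzsa's conjecture in groups of bounded exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof that a nonempty set $A$ with $|A+A|\leq K|A|$ in a finite abelian group of exponent $r$ satisfies
\[
 |\langle A-A\rangle|\leq r^{2K-2}|A|.
\]
This contains the bound $r^{(2+o(1))K}|A|$ of Jing--Kong--Roy and removes its error term. The proof is an induction on quotients by cyclic subgroups. It uses neither a Freiman type structure theorem nor compressions. Its only additive input is Chowla's form of the Cauchy--Davenport inequality, whose short proof is included.
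\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the subgroup spanned by a set $A$ with small doubling $\sigma(A):=|A+A|/|A|$. A natural way to bound this size is to project along one difference of $A$ and apply induction. The obstacle is that a projection $\pi$ can increase the doubling. What $|A+A|$ does control well is the size of the sumsets $\pi(A)+L$, where $L\subseteq\pi(A)$ runs over the level sets of the fiber length. We therefore prove a statement about the sum of a set and an arbitrary subset of it, in a form which can be added up over level sets.

\begin{proposition}\label{prop: pair}
Let $r\geq3$, and let $G$ be a finite abelian group whose elements have order at most $r$. If $\varnothing\neq X\subseteq A\subseteq G$ and $\langle A-A\rangle=G$, then
\begin{equation}\label{eq: pair}
 2|A+X|\geq |A|+|X|+|X|\log_r\frac{|G|}{|A|}.
\end{equation}
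\end{proposition}

The term $|A|$ on the right drives the induction. After we project along a difference of $X$, there are at least two level sets, and each of them contributes its own copy of $|\pi(A)|$. When the projection is nearly injective on $A$, the spare copy pays for the generator that was lost. When it is not, Chowla's inequality in the fibers makes up the difference.

Taking $X=A$, and adding a short known argument for $r=2$, we obtain Ruzsa's conjecture in the following form.

\begin{theorem}\label{thm:main}
Suppose that $A$ is a nonempty subset of a finite abelian group of exponent $r\geq2$, and that $|A+A|\leq K|A|$. Then
\[
 |\langle A-A\rangle|\leq r^{2K-2}|A|
 \qquad\text{and}\qquad
 |\langle A\rangle|\leq r^{2K-1}|A|.
\]
\end{theorem}

Ruzsa~\cite{Ruzsa99} bounded $|\langle A-A\rangle|/|A|$ by $K^2r^{K^4}$ and conjectured a bound $r^{O(K)}$. Green and Ruzsa~\cite{GR06} obtained $K^2r^{2K^2-2}$. Using compressions, Green and Tao~\cite{GT09} settled the case $r=2$, Even-Zohar~\cite{EZ12} found the exact answer in that case, and Even-Zohar and Lovett~\cite{EZL14} treated odd primes. For general $r$, Jing, Kong, and Roy~\cite[Theorem~1.2]{JKR} proved the bound $r^{(2+o(1))K}$, which had been announced independently by Fox and Pham (see \cite{CFPY} and \cite[Section~1.1]{JKR}).

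Ruzsa's example shows that little is lost in Theorem~\ref{thm:main}. For $r\geq3$, the set $\{0,e_1,\ldots,e_d\}\subseteq(\Z/r\Z)^d$ has doubling $K=(d+2)/2$ and density $(2K-1)/r^{2K-2}$. Our first bound is thus within a factor $2K-1$ of the truth whenever $r\geq3$ and $2K$ is an integer. For odd prime $r$ and $K\geq8$, this factor is gained in~\cite{EZL14}; we do not recover it.

\subsection{Relation with the Jing--Kong--Roy approach}

The proof in~\cite{JKR} rests on two substantial theorems. Sanders' quantitative Green--Ruzsa theorem~\cite{Sanders13} supplies a subgroup of controlled size modulo which $A$ has few elements. The rank of the quotient is then bounded one prime at a time, through a level set and the finite field theorems of \cite{EZ12,EZL14}. We need neither of these inputs, and we do not split the group according to primes. At the end of their Section~4, Jing, Kong, and Roy suggest that repeated projection should remove Sanders' theorem and give better control of the error term. Theorem~\ref{thm:main} confirms this. Their application to $2$-step nilpotent groups is not considered here.

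The Fox--Pham argument is described in~\cite{JKR} as using edge colorings, expansion in graphs, and small subsets with large sumsets. We know it only from that description. None of these tools appears below.

\subsection{Relation to earlier ideas}

Counting a sumset through level sets is the spillover argument of Jing and Tran~\cite{JT}, developed in \cite{AJTZ,KPT24} and brought to Ruzsa's problem in~\cite{JKR}. Lemma~\ref{lem: level} is that count with one more term retained. Induction on the quotient by a single difference is used for $\F_2^n$ in the appendix of~\cite{JKR}, and our treatment of $r=2$ is their argument. The Cauchy--Davenport inequality is applied along lines in~\cite{EZL14}, as part of the compression method. Lower bounds for sums of two different sets in terms of their span go back to Ruzsa~\cite{Ruzsa94} in $\mathbb R^d$ and to Even-Zohar~\cite{EZ12} in $\F_2^n$.

The contribution of this paper is the induction hypothesis~\eqref{eq: pair}, together with the fiber estimate (Lemma~\ref{lem: fiber}) which closes the induction along a difference of least order.

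\subsection*{Organization}

Section~2 recalls Chowla's inequality. Section~3 contains the level set count and the fiber estimate. These are combined in Section~4 to prove Proposition~\ref{prop: pair} and Theorem~\ref{thm:main}. The case $r=2$ is proved in the appendix.

\subsection*{Notation and convention}

All groups are finite, abelian, and written additively. We write $\langle S\rangle$ for the subgroup generated by $S$, so the smallest coset containing $A$ is a translate of $\langle A-A\rangle$. The indicator function of $S$ is $\e_S$. The natural logarithm is $\ln$.

\section{Preliminaries}

We recall Chowla's inequality~\cite{Chowla}, with its standard proof by the Dyson transform.

\begin{fact}[Chowla]\label{fact: chowla}
Let $S,T$ be nonempty subsets of a cyclic group $U$. If the difference of any two distinct elements of $T$ generates $U$, then
\[
 |S+T|\geq\min\{|U|,\ |S|+|T|-1\}.
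\]
\end{fact}

\begin{proof}
We induct on $|T|$. We may assume that $|T|\geq2$, that $S\neq U$, and, after translating, that $0\in T$. Take a nonzero $t\in T$. As $t$ generates $U$, there is $s\in S$ with $s+t\notin S$. Put $S'=S\cup(T+s)$ and $T'=T\cap(S-s)$. Then $|S'|+|T'|=|S|+|T|$ and $S'+T'\subseteq S+T$. Since $0\in T'$ and $t\notin T'$, the induction hypothesis applies to $S',T'$ and gives the claim.
\end{proof}

We also use two consequences of the concavity of the logarithm: $\ln y\leq y-1$ for $y>0$, and, for $q\geq2$,
\begin{equation}\label{eq: chord}
 \log_q t\geq\frac{t-1}{q-1}\qquad(1\leq t\leq q).
\end{equation}

\section{A refinement of the level set count}

Let $A,X$ be nonempty subsets of $G$, let $U\leq G$, and let $\pi:G\to G/U$ be the quotient map. For $x\in G/U$, denote the fibers by $A_x=A\cap\pi^{-1}(x)$ and $X_x=X\cap\pi^{-1}(x)$. Fix a largest fiber $T=X_{x_0}$ of $X$, and put
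\[
 m=|\pi(A)|,\qquad f=|T|,\qquad
 L_j=\{x\in G/U:|X_x|\geq j\}\quad(1\leq j\leq f).
\]
Each level set $L_j$ contains $x_0$, and $\sum_{j=1}^f|L_j|=|X|$.

\begin{lemma}\label{lem: level}
In this notation,
\[
 |A+X|\geq\sum_{j=1}^f|\pi(A)+L_j|+|A+T|-fm.
\]
\end{lemma}

\begin{proof}
For $z\in G/U$, let $\nu(z)$ be the number of $j$ with $z\in\pi(A)+L_j$. If $z\in\pi(A)+L_j$, then the fiber of $A+X$ over $z$ contains a translate of a fiber of $X$ with at least $j$ elements. So the fiber of $A+X$ over $z$ has at least $\nu(z)$ elements.

At the $m$ points $z=x+x_0$ with $x\in\pi(A)$, we have $\nu(z)=f$, and there we use the lower bound $|A_x+T|$ instead. Now sum over $z$, noting that $\sum_z\nu(z)=\sum_j|\pi(A)+L_j|$ and $\sum_x|A_x+T|=|A+T|$.
\end{proof}

Next we estimate $|A+T|$, one fiber at a time.

\begin{lemma}\label{lem: fiber}
Suppose in addition that $X\subseteq A$, that $f\geq2$, and that the difference of any two distinct elements of $T$ generates $U$. Let $q=|U|$ and $r\geq\max\{q,3\}$. Then
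\[
 2|A+T|\geq|A|+fm+|X|\log_r\frac{qm}{|A|}.
\]
\end{lemma}

\begin{proof}
For $x\in\pi(A)$, write $a_x=|A_x|$ and $g_x=2|A_x+T|-a_x-f$. Let $t=|A|/m\in[1,q]$ be the average of the $a_x$. We have to show that
\begin{equation}\label{eq: goal}
 \sum_{x\in\pi(A)}g_x\geq|X|\log_r(q/t).
\end{equation}

\noindent\emph{Case 1: $f=q$.} Here $T$ is a coset of $U$, so $g_x=q-a_x$. As $|A|\geq|X|$ and $r\geq3>e$,
\[
 \sum_xg_x=|A|(q/t-1)\geq|A|\ln(q/t)\geq|X|\log_r(q/t).
\]

\noindent\emph{Case 2: $f<q$.} Fact~\ref{fact: chowla}, applied to translates of $A_x$ and $T$, gives
\[
 g_x\geq\min\bigl\{(q-a_x)+(q-f),\ (f-1)+(a_x-1)\bigr\}.
\]
The first summands, $q-a_x$ and $f-1$, are both at least $(f-1)(q-a_x)/(q-1)$. The second summands, $q-f$ and $a_x-1$, are both at least $\e_{L_f}(x)$, because $f<q$ and because $a_x\geq|X_x|=f\geq2$ for $x\in L_f$. Hence
\[
 g_x\geq(f-1)\frac{q-a_x}{q-1}+\e_{L_f}(x).
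\]
Put $w=(q-t)/(q-1)\in[0,1]$ and sum over $x\in\pi(A)$. Since every $L_j$ lies in $\pi(A)$, we get
\[
 \sum_xg_x\geq w(f-1)m+|L_f|\geq w\sum_{j=1}^f|L_j|=w|X|.
\]
Finally, \eqref{eq: chord} and $q\leq r$ give $w\geq1-\log_qt=\log_q(q/t)\geq\log_r(q/t)$, which proves~\eqref{eq: goal}.
\end{proof}

\section{Proof of Ruzsa's conjecture}

\begin{proof}[Proof of Proposition~\ref{prop: pair}]
We fix $r$ and induct on $|G|$. Suppose first that $|X|=1$, which covers the case of the trivial group. For any $a\in A$, the $|A|-1$ nonzero elements of $A-a$ generate $G$. Thus $\log_r|G|\leq|A|-1$, and \eqref{eq: pair} follows from $|A+X|=|A|$.

Now let $|X|\geq2$. Among the nonzero elements of $X-X$, choose $u$ of least order $q$. Put $U=\langle u\rangle$ and use the notation of Section~3. Since $u\in X-X$, we have $f\geq2$. The difference of two distinct elements of $T$ lies in $U$ and, by the choice of $u$, has order at least $q$. It therefore generates $U$, and Lemma~\ref{lem: fiber} gives
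\begin{equation}\label{eq: from fibers}
 2|A+T|\geq|A|+fm+|X|\log_r\frac{qm}{|A|}.
\end{equation}

The group $G/U$ has order $|G|/q<|G|$, its elements have order at most $r$, and it is generated by $\pi(A)-\pi(A)$. So the induction hypothesis applies to each of the $f$ pairs $L_j\subseteq\pi(A)$. Adding the resulting inequalities, we obtain
\begin{equation}\label{eq: from quotient}
 2\sum_{j=1}^f|\pi(A)+L_j|\geq fm+|X|+|X|\log_r\frac{|G|}{qm}.
\end{equation}
By Lemma~\ref{lem: level}, the left sides of \eqref{eq: from fibers} and \eqref{eq: from quotient} add up to at most $2|A+X|+2fm$. The right sides add up to
\[
 |A|+|X|+|X|\log_r\frac{|G|}{|A|}+2fm.
\]
Cancelling $2fm$ gives~\eqref{eq: pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=\langle A-A\rangle$ and fix $a\in A$. The set $A-a$ lies in $H$, its differences generate $H$, and it has the same size and doubling as $A$. If $r\geq3$, apply Proposition~\ref{prop: pair} in $H$ with both sets equal to $A-a$, and divide by $|A|$. This gives
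\[
 2K\geq2+\log_r\frac{|H|}{|A|}.
\]
If $r=2$, the same inequality follows from Proposition~\ref{prop: binary}. Hence $|H|\leq r^{2K-2}|A|$. The second bound follows because $\langle A\rangle=H+\langle a\rangle$ has at most $r|H|$ elements.
\end{proof}

The assumption $r\geq3$ entered only in Case~1 of Lemma~\ref{lem: fiber}. For groups of exponent $2$, Proposition~\ref{prop: pair} already gives the bound $3^{2K-2}|A|$, which suffices for Ruzsa's conjecture. The appendix is needed only to lower the base from $3$ to $2$.

\appendix
\section{The case of $\F_2^n$}

The following statement and its proof are due to Jing, Kong, and Roy~\cite[Appendix~A]{JKR}. We give the argument in full to keep the paper self-contained.

\begin{proposition}\label{prop: binary}
Let $A$ be a nonempty subset of $G=\F_2^n$ with $\langle A-A\rangle=G$. Then
\[
 2\sigma(A)\geq2+\log_2\frac{|G|}{|A|}.
\]
\end{proposition}

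\begin{proof}
We induct on $n$, the case $n=0$ being trivial. Let $n\geq1$, so that $|A|\geq2$. On average, an element of $A+A$ is the sum of $|A|/\sigma(A)$ ordered pairs from $A$, and $0$ has the largest possible number of representations, namely $|A|$. So some nonzero $u\in A+A$ has at most $|A|/\sigma(A)$ representations.

Use the notation of Section~3 with $U=\{0,u\}$ and $X=A$, and write $B=\pi(A)$. Then $f=2$ and $L_1=B$. Exactly $|A|-m$ fibers of $A$ have two elements, so $u$ has $2(|A|-m)$ representations, and
\[
 \sigma(A)(|A|-m)\leq|A|/2.
\]
Since $|A+T|=2m$ and $L_2\neq\varnothing$, Lemma~\ref{lem: level} gives $|A+A|\geq|B+B|+m$. Therefore
\[
 \sigma(B)m+m\leq\sigma(A)|A|\leq\sigma(A)m+|A|/2.
\]
Put $t=|A|/m\in[1,2]$. Dividing by $m/2$, and then using \eqref{eq: chord} and the induction hypothesis for $B\subseteq G/U$, we conclude that
\begin{align*}
 2\sigma(A)&\geq2\sigma(B)+2-t\\
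 &\geq2+\log_2\frac{|G|}{2m}+1-\log_2t
 =2+\log_2\frac{|G|}{|A|}.\qedhere
\end{align*}
\end{proof}

\end{document}
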